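\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{satz}{Theorem}
\renewcommand{\thesatz}{\Alph{satz}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}_1^2}
\newcommand{\Nev}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Critical sets of bounded analytic functions,\\[2mm]
finite Blaschke products and the maximum principle}
\renewcommand{\thefootnote}{}
\footnote{2020 Mathematics Subject Classification: 30H05, 30J10, 30H20, 31A05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13.5cm}
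{\bf Abstract.} {\small
A theorem of Kraus says that bounded analytic functions, indestructible
Blaschke products and functions of the Nevanlinna class have the same critical
sets in the unit disk, and that these are the zero sets of the weighted Bergman
space $\A$. We give a short and self--contained proof. The Blaschke product is
obtained as a limit of finite ones. A single inequality, which comes from the
maximum principle for subharmonic functions, shows both that the limit is
nonconstant and that it is an indestructible Blaschke product. No conformal
metrics are used and no nonlinear differential equation has to be solved.}
\end{minipage}
\end{center}

\section{Introduction}

Let $f\not\equiv0$ be analytic in the open unit disk $\D$. Its \emph{zero set}
is the sequence, possibly finite or empty, which lists every zero of $f$ as
often as its multiplicity requires. If $f$ is nonconstant, the zero set of $f'$
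is the \emph{critical set} of $f$. We say that a function \emph{vanishes on} a
sequence if it vanishes at each point of the sequence with at least the listed
multiplicity.

The zero sets of bounded analytic functions are classically described by the
Blaschke condition. Their critical sets were identified by Kraus
\cite[Theorem 1.1]{Kra}, and the purpose of this paper is to give an elementary
proof of that result.

\begin{theorem}[Kraus]\label{thm:main}
For a sequence $\Cc=(z_j)$ in $\D$ the following four conditions are equivalent.
\begin{itemize}
\item[(a)] $\Cc$ is the critical set of an analytic map $\D\to\D$.
\item[(b)] $\Cc$ is the critical set of an indestructible Blaschke product.
\item[(c)] $\Cc$ is the zero set of a function in $\A$.
\item[(d)] $\Cc$ is the critical set of a function in the Nevanlinna class $\Nev$.
\end{itemize}
\end{theorem}

Here $\A$ is the space of analytic functions $\varphi$ on $\D$ with
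$\iint_{\D}(1-|z|^2)|\varphi(z)|^2\,d\sigma_z<\infty$, where $\sigma$ is area
measure, and $\Nev$ is the class of analytic functions $f$ for which the means
of $\log^+|f|$ over the circles $|z|=r<1$ are bounded. Blaschke products may
carry a unimodular constant factor. A Blaschke product $F$ is
\emph{indestructible} if it remains a Blaschke product after postcomposition
with any automorphism of $\D$.

The implication (d) $\Rightarrow$ (a) goes back to Heins \cite[\S30]{Hei}, and
Blaschke sequences were shown to be critical sets of Blaschke products by Kraus
and Roth \cite{KR08}. The substance of Theorem \ref{thm:main} is the passage
from (c) to (b). In \cite{Kra} one first solves the Gauss curvature equation
\begin{equation}\label{eq:gauss}
\Delta u=4\,|\varphi|^2e^{2u}
\end{equation}
for $\varphi\in\A$ and converts the solution into a self--map of $\D$ by an
extension of Liouville's representation theorem. Perron's method then produces
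a maximal conformal pseudometric with the prescribed zeros, and comparison with
two auxiliary metrics excludes a singular and an outer factor from its
developing map. Ivrii \cite{Ivr21} gave another proof, based on canonical
solutions of the curvature equation and again on Liouville's theorem. That
approach also leads to a correspondence between inner functions and cyclic
subspaces of $\A$, which was recently completed in \cite{Ivr26}.

Our proof uses none of this machinery. Apart from basic function theory, it
needs only the Poisson representation of $H^2$ functions and the classical
factorizations of F.~Riesz and of F.~and R.~Nevanlinna, which are recalled in
Subsection \ref{sec:hardy}. There are three steps.

\subsection*{Finite Blaschke products}

The starting point is the finite case, due to Heins \cite[\S29]{Hei}.

\begin{satz}\label{thm:finite}
Every finite sequence in $\D$ is the critical set of a finite Blaschke product
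$B$ with $B(0)=0$.
\end{satz}

Heins' proof is topological, as is the later one by Zakeri \cite{Zak}. Semmler
and Wegert \cite{SW} found an electrostatic proof in the spirit of Stieltjes.
We include a short version of their argument, so that nothing about prescribed
critical points is taken on trust.

The second step is a lower bound for $|B'|$ which does not depend on the degree
of $B$.

\begin{theorem}\label{thm:estimate}
Let $B$ be a nonconstant finite Blaschke product and let $\varphi$ be an
analytic function in $\D$ which vanishes on the critical set of $B$. If
$v\in C^2(\D)$ satisfies $v\ge0$ and $\Delta v\le-8\,|\varphi|^2$, then
\begin{equation}\label{eq:estimate}
|\varphi|^2\,\big(1-|B|^2\big)^2\le v\,|B'|^2\qquad\text{in }\D .
\end{equation}
\end{theorem}

For $\varphi\in\A$ a suitable $v$ can be written down at once. Thus the finite
Blaschke products whose critical sets are the initial segments of the zero set
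of $\varphi$ cannot degenerate to a constant.

Theorem \ref{thm:estimate} is the new ingredient of the proof. It is suggested
by (\ref{eq:gauss}): if $u$ solves that equation, then $e^{-2u}$ satisfies the
\emph{linear} inequality $\Delta e^{-2u}\ge-8|\varphi|^2$. A bound of similar
shape for a quotient of two derivatives plays a role in \cite{Ivr26}, where it
is obtained by comparing solutions of the curvature equation.

\subsection*{Limits of finite Blaschke products}

Exhausting an infinite critical set by finite ones is an idea of Heins
\cite[\S29]{Hei}, who did not show that the limit is a Blaschke product; see
the account in \cite[Section 2]{KR13}. In the third step we obtain this from a
second application of (\ref{eq:estimate}).

\begin{theorem}\label{thm:limit}
Let $(B_n)$ be a sequence of nonconstant finite Blaschke products which
converges locally uniformly to a nonconstant function $F:\D\to\D$. If $F'$
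vanishes on the critical set of every $B_n$, then $F$ is an indestructible
Blaschke product.
\end{theorem}

The statement also follows by combining \cite[\S29]{Hei} with
\cite[Theorem 1.2]{Kra}, so the point here is the direct proof. As in
\cite{Kra}, we divide $F'$ by a power of the zerofree part of $F$. However, the
singular and the outer factor need not be separated.

\medskip

Section \ref{sec:finite} contains the proofs of Theorem \ref{thm:finite} and
Theorem \ref{thm:estimate}, and Section \ref{sec:limits} that of Theorem
\ref{thm:limit}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and
add two remarks. Throughout, $\partial=\partial/\partial z$ and
$\bar\partial=\partial/\partial\bar z$, so that $\Delta=4\,\partial\bar\partial$.

\section{Finite Blaschke products}\label{sec:finite}

\subsection{Prescribing finitely many critical points}

The extremal problem below, and the identity (\ref{eq:squares}) to which it
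leads, are the analogues for the circle of those used on the real line in
\cite[Sections 2 and 3]{SW}; see \cite{GNNR} for related energy problems on the
circle. Sums of squares of this kind already occur in Fej\'er's work \cite{Fej}
on Fekete points.

\begin{proof}[\bf Proof of Theorem \ref{thm:finite}]
Let $c_1,\dots,c_n\in\D$, $n\ge0$, be the given points and put
$w(z)=\prod_{j=1}^n|z-c_j|^2$. Since $w>0$ on $\partial\D$, we can choose
$\zeta_0,\dots,\zeta_n\in\partial\D$ which maximize
\[
\prod_{k<l}|\zeta_k-\zeta_l|^2\Big/\prod_{k}w(\zeta_k) .
\]
The maximum is positive, so these points are distinct. Set
\[
q_k(z)=\prod_{l\ne k}|z-\zeta_l|^2,\qquad
r_k=\frac{w(\zeta_k)}{q_k(\zeta_k)}>0 .
\]
On $\partial\D$ the functions $w$ and $q_k$ are trigonometric polynomials of
degree at most $n$. Moving only the $k$th point, we see that $q_k/w$ attains
its maximum over $\partial\D$ at $\zeta_k$. Hence $w-r_kq_k$ is nonnegative on
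$\partial\D$ and zero at $\zeta_k$, so it vanishes there to at least second
order. So does every $q_l$ with $l\ne k$. Thus $w-\sum_lr_lq_l$ has at least
$2n+2$ zeros on $\partial\D$, counting multiplicities. A nonzero trigonometric
polynomial of degree at most $n$ has at most $2n$, and therefore
\begin{equation}\label{eq:squares}
w=\sum_{k=0}^nr_k\,q_k\qquad\text{on }\partial\D .
\end{equation}

Divide (\ref{eq:squares}) by $z\prod_k|z-\zeta_k|^2$ and use
$z\,|z-a|^2=(z-a)(1-\bar az)$ for $|z|=1$. This gives
\[
\frac{\prod_{j=1}^n(z-c_j)(1-\bar c_jz)}{\prod_{k=0}^n(z-\zeta_k)(1-\bar\zeta_kz)}
=-\sum_{k=0}^n\frac{r_k\,\zeta_k}{(\zeta_k-z)^2}=-\frac{H'(z)}{2},
\qquad\text{where}\quad
H(z)=\sum_{k=0}^nr_k\,\frac{\zeta_k+z}{\zeta_k-z}.
\]
Both sides are rational, so the identity persists in $\D$, and the critical set
of $H$ in $\D$ is $(c_1,\dots,c_n)$. Moreover $H(0)=\sum_kr_k>0$, and $\Re H$ is
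positive in $\D$ and zero on $\partial\D\setminus\{\zeta_0,\dots,\zeta_n\}$.
Consequently the rational function $B=(H-H(0))/(H+H(0))$ maps $\D$ into $\D$ and
$\partial\D$ into $\partial\D$, i.e.\ it is a finite Blaschke product. It fixes
$0$ and has the same critical set as $H$.
\end{proof}

\subsection{A lower bound for the derivative}

We apply the maximum principle on a slightly smaller domain, as in the proof of
Ahlfors' lemma \cite{Ahl}. In this way no information on the growth of
$\varphi$ is needed.

\begin{proof}[\bf Proof of Theorem \ref{thm:estimate}]
By hypothesis, $g=\varphi/B'$ is analytic in $\D$. Fix $0<r<1$ and let
$\rho=r^2-|B|^2$. Then $\partial\rho=-B'\overline B$ and
$\partial\bar\partial\rho=-|B'|^2$, so
\begin{align*}
\partial\bar\partial\big(|g|^2\rho^2\big)
&=|g'|^2\rho^2+4\rho\,\Re\big(\overline{g'}\,g\,\partial\rho\big)
 +2|g|^2|\partial\rho|^2+2|g|^2\rho\,\partial\bar\partial\rho\\
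&=\big|g'\rho+2g\,\partial\rho\big|^2-2|gB'|^2\big(|B|^2+\rho\big)\\
&\ge-2r^2|\varphi|^2 .
\end{align*}
Hence $|g|^2\rho^2-v$ is subharmonic in $\D$. As $B$ is a finite Blaschke
product, the open set $\Omega=\{z\in\D:|B(z)|<r\}$ has compact closure in $\D$.
On $\partial\Omega$ we have $\rho=0$ and thus $|g|^2\rho^2-v\le0$. By the maximum
principle, $|g|^2(r^2-|B|^2)^2\le v$ in $\Omega$. Letting $r\to1$ and
multiplying by $|B'|^2$ gives (\ref{eq:estimate}).
\end{proof}

\section{Limits of finite Blaschke products}\label{sec:limits}

\subsection{Facts about Hardy spaces}\label{sec:hardy}

Let $h(z)=\sum_{n\ge0}a_nz^n$ be analytic in $\D$. The Hardy space $H^2$ is
defined by $\sum|a_n|^2<\infty$ and contains all bounded analytic functions.
Integration in polar coordinates gives
$\iint_\D(1-|z|^2)|h'|^2\,d\sigma_z=\pi\sum_{n\ge1}\frac{n}{n+1}|a_n|^2$, so
\begin{equation}\label{eq:LP}
h\in H^2\iff h'\in\A .
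\end{equation}
Every $h\in H^2$ is the Poisson integral $P[h]$ of its boundary function
\cite[Theorem 3.1]{Dur}. We put
\[
v_h=P\big[|h|^2\big]-|h|^2 ,
\]
a function familiar from the Garsia norm on BMOA. It is smooth in $\D$ and
satisfies
\begin{equation}\label{eq:vh}
v_h\ge0,\qquad\Delta v_h=-4\,|h'|^2,\qquad
\lim_{r\to1}\frac1{2\pi}\int_0^{2\pi}v_h(re^{it})\,dt=0 .
\end{equation}
Indeed, the first property is the Cauchy--Schwarz inequality, the second holds
because $P[|h|^2]$ is harmonic, and the mean in the third equals
$\sum|a_n|^2(1-r^{2n})$.

We also use two classical factorizations; see \cite[Theorems 2.5 and 2.1]{Dur}.
\begin{itemize}
\item (F.~Riesz) An analytic map $F:\D\to\D$, $F\not\equiv0$, can be written as
$F=b\,G$, where $b$ is a Blaschke product, possibly constant, and $G$ is
analytic with $0<|G|\le1$.
\item (F.~and R.~Nevanlinna) Every $f\in\Nev$ can be written as $f=p/q$, where
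$p$ and $q$ are bounded analytic functions and $q$ has no zeros.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:limit}}

\begin{proof}[\bf Proof]
If $T$ is an automorphism of $\D$, then $T\circ B_n$ and $T\circ F$ again satisfy
the hypotheses, because postcomposition with $T$ preserves finite Blaschke
products and critical sets. So it is enough to show that $F$ is a Blaschke
product.

Taking a square root of the zerofree factor in the Riesz factorization, write
$F=b\,s^2$ with a Blaschke product $b$ and an analytic function $s$,
$0<|s|\le1$. The function
\[
\varphi=\frac{F'}{s}=b's+2bs'
\]
vanishes on the critical set of every $B_n$, and
$|\varphi|^2\le(|b'|+2|s'|)^2\le5\,(|b'|^2+|s'|^2)$. By (\ref{eq:vh}), Theorem
\ref{thm:estimate} applies to $B_n$, $\varphi$ and $v=10\,(v_b+v_s)$. Letting
$n\to\infty$ in (\ref{eq:estimate}), we find
\[
\frac{|F'|^2}{|s|^2}\,\big(1-|F|^2\big)^2\le v\,|F'|^2 .
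\]
The zeros of $F'$ are isolated, so by continuity we may cancel $|F'|^2$. Since
$|F|\le|s|\le1$, it follows that
\[
0\le|s|^2+\frac1{|s|^2}-2=\frac{(1-|s|^2)^2}{|s|^2}
\le\frac{(1-|F|^2)^2}{|s|^2}\le v .
\]
Both $s$ and $1/s$ are analytic, so the nonnegative function $|s|^2+|s|^{-2}-2$
is subharmonic, and its means over the circles $|z|=r$ are nondecreasing in
$r$. They are bounded by the means of $v$, which tend to $0$ as $r\to1$ by
(\ref{eq:vh}). Hence this function vanishes identically, that is, $|s|\equiv1$.
Thus $s$ is a unimodular constant and $F$ is a Blaschke product.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[\bf Proof]
The implications (b) $\Rightarrow$ (a) and (a) $\Rightarrow$ (d) are immediate.

\smallskip

(d) $\Rightarrow$ (c): Here we follow \cite[Section 5]{Kra}. Let $f\in\Nev$ have
critical set $\Cc$, and write $f=p/q$ with $p,q$ bounded and $q$ zerofree. By
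(\ref{eq:LP}), $p'$ and $q'$ lie in $\A$. Hence so does $p'q-pq'=q^2f'$, and the
zero set of this function is $\Cc$.

\smallskip

(c) $\Rightarrow$ (b): Let $\varphi\in\A$ have zero set $\Cc$. By (\ref{eq:LP}),
$\varphi=h'$ for some $h\in H^2$. Theorem \ref{thm:finite} provides finite
Blaschke products $B_n$ with $B_n(0)=0$ whose critical sets consist of the first
$n$ terms of $\Cc$ (or of all of $\Cc$, if there are fewer than $n$). By
Montel's theorem a subsequence converges locally uniformly to an analytic
function $F$, and $F$ maps $\D$ into $\D$ because $F(0)=0$. Apply Theorem
\ref{thm:estimate} to $B_n$, $\varphi$ and $v=2v_h$, and pass to the limit:
\begin{equation}\label{eq:limit}
|\varphi|^2\,\big(1-|F|^2\big)^2\le2\,v_h\,|F'|^2\qquad\text{in }\D .
\end{equation}
As $\varphi\not\equiv0$, this shows that $F$ is nonconstant. It also shows that
$\varphi/F'$ is locally bounded, so $\varphi$ vanishes on the critical set of
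$F$. Conversely, if a point occurs $m$ times in $\Cc$, then $B_n'$ has a zero of
order $m$ there for all large $n$, so $F'$ has a zero of order at least $m$.
Hence the critical set of $F$ is exactly $\Cc$. In particular $F'$ vanishes on
the critical set of every $B_n$, and $F$ is an indestructible Blaschke product
by Theorem \ref{thm:limit}.
\end{proof}

We close with two remarks, neither of which was used above.

\begin{remark}
In the proof of (c) $\Rightarrow$ (b) one may build the $B_n$ from an arbitrary
subsequence $\Cc^*$ of $\Cc$. Inequality (\ref{eq:limit}) is unaffected, so $F$
is nonconstant, and its critical set is $\Cc^*$ by Hurwitz' theorem. Thus the
four conditions of Theorem \ref{thm:main} pass to subsequences. For (c) this is
a result of Horowitz \cite{Hor}, and for (a) it is proved in
\cite[Section 5]{Kra}.
\end{remark}

\begin{remark}
The objects on which the proof in \cite{Kra} rests can be recovered from $F$.
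Since $F'/\varphi$ is analytic and zerofree, differentiation shows that
\[
u=\log\frac{|F'|}{|\varphi|\,(1-|F|^2)}
\]
solves (\ref{eq:gauss}). Furthermore, by \cite[\S29]{Hei} the density
$|B_n'|/(1-|B_n|^2)$ dominates every conformal pseudometric of curvature at most
$-4$ which vanishes on the critical set of $B_n$. In the limit,
$|F'|/(1-|F|^2)$ dominates every such pseudometric which vanishes on $\Cc$. So
$F$ is a maximal function for $\Cc$ in the sense of \cite{Kra}, or a maximal
Blaschke product in the terminology of \cite{KR13}.
\end{remark}

\end{document}
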